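# Small ball volumes characterize distributional scalar curvature bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. Wang and Z. Wang proved that a $C^1$ metric with distributional scalar curvature at least $K$ passes the corresponding small ball volume test. We prove the converse for all metrics in $C^0\cap W^{1,2}_{\rm loc}$. In particular, the two conditions are equivalent for $C^1$ metrics. We extend their implication, at Lebesgue points of $Dg$, to $C^0\cap W^{1,p}_{\rm loc}$ with $p>n-1$ and $p\ge2$, and we characterize the distributional bound in this class by ball volumes. For $n\ge3$ the exponent is sharp: at $p=n-1$ the test can fail at every point. For Lipschitz metrics it can still fail at a point.

## 1. Introduction

Let $M$ be a smooth $n$-manifold without boundary, $n\ge2$, and let $g\in C^0\cap W^{1,2}_{\rm loc}$ be a Riemannian metric. Its volume measure is $d\mu_g=J\,dy$, where $J=\sqrt{\det g}$. The scalar curvature distribution of Lee–LeFloch [LL] is given in a chart by
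$$\langle R_g,\phi\rangle=\int(-V\cdot D\phi+F\phi)\,dy,\tag{1.1}$$
where
$$V^k=J(g^{ab}\Gamma^k_{ab}-g^{ak}\Gamma^b_{ab}),$$
$$F=Jg^{ab}(\Gamma^k_{kl}\Gamma^l_{ab}-\Gamma^k_{bl}\Gamma^l_{ak})-\partial_k(Jg^{ab})\Gamma^k_{ab}+\partial_b(Jg^{ab})\Gamma^k_{ak}.$$
Thus $V\in L^2_{\rm loc}$ and $F\in L^1_{\rm loc}$. For $K\in\mathbb R$, we write $R_g\ge K$ if the distribution $R_g-K\mu_g$ is nonnegative.

Let $\omega_n$ be the volume of the Euclidean unit ball, and put
$$S(x,t)=\frac{6(n+2)}{t^2}\left(1-\frac{\mu_g(B_g(x,t))}{\omega_nt^n}\right),\qquad \underline S(x)=\liminf_{t\downarrow0}S(x,t).$$
For smooth metrics, $S(x,t)\to R_g(x)$. The *volume limit test* with constant $K$ at $x$ is the inequality $\underline S(x)\ge K$. It is a pointwise form of Gromov's volumic scalar curvature condition ([G, §26], [D]), with no uniformity in $x$ required.

### Previous results

Wang and Wang [WW, Theorem 1.3] proved that if $g$ is $C^1$ and $R_g\ge K$, then $\underline S\ge K$ everywhere. They also found a three-dimensional metric with $R_g\ge0$ that fails the test at one point. That metric lies in $C^{0,\sqrt3-1}\cap W^{1,p}$ for $p<6+3\sqrt3$. They do not prove a converse.

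In dimension two, Lytchak and Stadler [LS] characterized Alexandrov lower curvature bounds on infinitesimally Euclidean length surfaces by an area comparison for balls of locally uniform radius. For $n\ge3$, I know of no earlier result deriving a distributional scalar curvature bound from ball volumes, even for general $C^1$ metrics.

### New results

"Capacity" always means Sobolev $W^{1,2}$-capacity. Sets of $\sigma$-finite $\mathcal H^{n-2}$-measure have capacity zero.

**Theorem A (the converse).** *Let $g\in C^0\cap W^{1,2}_{\rm loc}$. Suppose that $\underline S\ge K$ almost everywhere, and that $\underline S>-\infty$ outside a set of capacity zero. Then $R_g\ge K$.*

The capacity condition is optimal; see Remark 4.1.

Call $x$ an *$L^p$-Lebesgue point of $Dg$* if, in a chart, $\operatorname{avg}_{B_r(x)}|Dg-P|^p\to0$ as $r\to0$ for some constant $P$. If $g\in W^{1,p}_{\rm loc}$, almost every point has this property. If $g\in C^1$, every point does.

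**Theorem B.** *Let $g\in C^0\cap W^{1,p}_{\rm loc}$, where $p>n-1$ and $2\le p<\infty$.*

1. *If $R_g\ge K$, then $\underline S(x)\ge K$ at every $L^p$-Lebesgue point of $Dg$.*
2. *If $R_g$ is a signed Radon measure, for example if $R_g\ge K$, then for almost every $x$ the limit $\lim_{t\downarrow0}S(x,t)$ exists. It equals the density of the absolutely continuous part of $R_g$ with respect to $\mu_g$.*
3. *$R_g\ge K$ if and only if $(K-S(\cdot,t))_+\to0$ in $L^1_{\rm loc}$ as $t\downarrow0$.*

**Corollary C.** *A $C^1$ metric has $R_g\ge K$ if and only if $\underline S\ge K$ everywhere. A locally Lipschitz metric has $R_g\ge K$ if and only if $\underline S\ge K$ almost everywhere and $\underline S>-\infty$ everywhere.*

**Theorem D (sharpness).** *Let $n\ge3$.*

1. *Let $M$ be closed. Let $\mathcal X$ be the closure of the set of smooth metrics with $R>K$ in the space of $C^0\cap W^{1,n-1}$ Riemannian metrics. Every $g\in\mathcal X$ has $R_g\ge K$. For all $g$ in a dense $G_\delta$ subset of $\mathcal X$,*
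$$\limsup_{t\downarrow0}\frac{\mu_g(B_g(x,t))-\omega_nt^n}{t^{n+\alpha}}=+\infty\qquad\text{for every }x\in M\text{ and every }\alpha>0.$$
*In particular, $\underline S\equiv-\infty$ for these metrics.*
2. *There is a Lipschitz metric near $0\in\mathbb R^n$ whose distributional scalar curvature is a continuous function with value $1$ at $0$, while $S(0,t)\to-1$.*

So all three parts of Theorem B fail at $p=n-1$. Also, the everywhere conclusion of [WW] does not extend from $C^1$ to Lipschitz metrics.

There is an application to smoothing. Lee, Litzinger and Simon [LLS] proved that on a closed manifold of dimension $n\ge3$, a $C^0\cap W^{1,n}$ metric with $R_g\ge0$ is a uniform limit of smooth metrics with $R\ge0$. They also proved that such a metric on a torus is isometric, as a metric space, to a flat torus. Theorem A therefore gives the following.

**Corollary E.** *Let $M$ be closed, $n\ge3$, and let $g\in C^0\cap W^{1,n}$ satisfy $\underline S\ge0$ everywhere. Then $g$ is a uniform limit of smooth metrics of nonnegative scalar curvature. If $M$ is a torus, then $(M,d_g)$ is isometric to a flat torus.*

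### Sources of the ideas

The kernel $k$ below and the identity (2.4) are from [WW]. The proof of Theorem A is modelled on the Blaschke–Privalov criterion for subharmonicity, with an obstacle problem supplying the maximum point. Radial stars and radial averages are also used in [LS], and integrated volume defects in [KLP]. Theorem D(1) uses a small-amplitude version of the drawstrings of Lee–Naber–Neumayer [LNN] and Kazaras–Xu [KX1, KX2], placed densely as in Lee–Topping [LT]. Theorem D(2) adds a trace-free term to the ansatz of [WW].

Throughout, $B_r$ is a Euclidean ball centered at $0$, $g_E$ is the Euclidean metric, and $\hat y=y/|y|$. Norms without a subscript are Euclidean.

## 2. The volume of a ball in a Sobolev metric

Put $c_n=\omega_n/(6(n+2))$. On $B_1$ define
$$k(y)=\frac1{2(n-1)c_n}\int_{|y|}^1(s^{2-n}-s)\,ds,\qquad \nu(y)=\frac{|y|^{1-n}-1}{2(n-1)c_n},$$
and extend both functions by zero. The function $k$ is nonnegative and radially decreasing, and
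$$\int k=1,\qquad Dk=-\nu\,y,\qquad 0\le\nu\in L^1.$$
Let $W(y)=|y|^{5/2-n}$ if $n\ge3$, and $W=1$ if $n=2$. On $B_4$ we have
$$1+k+|y|^{3-n}\le CW,\qquad |Dk|^2\le CW|y|^{1-n}.\tag{2.1}$$

We pair a distribution $\operatorname{div}Y+f$ with $k$ by the formula $\int(-Y\cdot Dk+fk)$, whenever $|Y||Dk|$ and $fk$ are integrable. Suppose the distribution is a signed Radon measure $\mu$, and either $\mu\ge0$ or $k\in L^1(|\mu|)$. Then the pairing equals $\int k\,d\mu$. To see this, test with the Lipschitz functions $\min(k,j)$ and let $j\to\infty$.

For a continuous symmetric tensor $h\in W^{1,2}(B_2)$ and $p\ge2$, set
$$\mathcal E(h)=\int_{B_2}\big(|Dh|^2W+|h|^2\big),\qquad \mathcal N_p(h)=\Big(\int_{B_2}|Dh|^p|y|^{1-n}\Big)^{2/p}.$$
In polar coordinates, $|y|^{1-n}dy=dr\,d\theta$. If $h(0)=0$, Hardy's inequality on rays therefore gives
$$\Big(\int_{S^{n-1}}\int_0^2\frac{|h(r\theta)|^p}{r^p}\,dr\,d\theta\Big)^{2/p}+\mathcal E(h)\le C\mathcal N_p(h).\tag{2.2}$$

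**Proposition 2.1.** *Let $g=g_E+h\in C^0(\overline B_2)\cap W^{1,2}(B_2)$, where $\|h\|_\infty$ is smaller than a dimensional constant.*

*(a) If $\mathcal E(h)<\infty$, then $\langle R_g,k\rangle$ is defined and*
$$\mu_g(B_g(0,1))\ge\omega_n-c_n\langle R_g,k\rangle-C_n\mathcal E(h).$$

*(b) If $h(0)=0$, $p>n-1$, $p\ge2$ and $\mathcal N_p(h)<\infty$, then*
$$\big|\mu_g(B_g(0,1))-\omega_n+c_n\langle R_g,k\rangle\big|\le C_{n,p}\,\mathcal N_p(h).$$

*Proof of (a).* Define
$$m(\theta)^2=\sup_{1/2\le r\le2}|h(r\theta)|^2+\int_0^2|h(r\theta)|^2dr.$$
On almost every ray, use the one-dimensional Sobolev inequality on $[1/2,2]$ and the identity $\int_0^2u^2=2u(2)^2-2\int_0^2ruu'$. They give
$$m(\theta)^2\le C\int_0^2\big(r^2|Dh|^2+r^{n-1}|h|^2\big)(r\theta)\,dr.$$
By (2.1),
$$\int_{B_2}|h|^2|y|^{1-n}\le\int_{S^{n-1}}m^2\le C\mathcal E(h).\tag{2.3}$$

Let $f(y)=\frac12h(y)(\hat y,\hat y)$. The $g$-length of the segment from $0$ to $r\theta$ is
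$$\ell(r,\theta)=r+\int_0^rf(s\theta)\,ds+O(m^2).$$
Define $r_1(\theta)$ by $\ell(r_1,\theta)=1$. Then $|r_1-1|\le Cm$, and hence
$$r_1=1-\int_0^1f(s\theta)\,ds+O(m^2).$$
The star $\Sigma=\{r\theta:r<r_1(\theta)\}$ is contained in $B_g(0,1)$. Since $J=1+\frac12\operatorname{tr}h+O(|h|^2)$, integration along rays gives
$$\mu_g(\Sigma)=\omega_n+\mathcal L(h)+O(\mathcal E(h)),\qquad \mathcal L(h)=\frac12\int_{B_1}\big(\operatorname{tr}h-|y|^{1-n}h(\hat y,\hat y)\big).$$

Let $V_0^j=\partial_ih_{ij}-\partial_j\operatorname{tr}h$. On $B_1\setminus\{0\}$, direct differentiation gives
$$c_n\big((\Delta k)g_E-D^2k\big)=\tfrac12\big(g_E-|y|^{1-n}\hat y\otimes\hat y\big).$$
Integrate by parts on $B_1\setminus B_\epsilon$. The gradient $Dk$ vanishes on $\partial B_1$, and the inner boundary term is $O(\epsilon)$. Hence
$$\mathcal L(h)=c_n\int V_0\cdot Dk.\tag{2.4}$$

For any function $u$, Cauchy–Schwarz with (2.1) and (2.3) gives
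$$\int|u||Dk|\le C\Big(\int_{B_1}u^2W\Big)^{1/2},\qquad \int|u||h||Dk|\le C\Big(\int_{B_1}u^2W\Big)^{1/2}\mathcal E(h)^{1/2}.\tag{2.5}$$
Moreover, $|V-V_0|\le C|h||Dh|$ and $|F|\le C|Dh|^2$. Thus all the pairings converge absolutely, and
$$\mu_g(\Sigma)=\omega_n-c_n\langle R_g,k\rangle+O(\mathcal E(h)).\tag{2.6}$$
This proves (a).

*Proof of (b).* By (2.2) and (2.6), it suffices to bound the volume of $B_g(0,1)\setminus\Sigma$ by $C\mathcal N_p(h)$. Put
$$\Phi=f-3|h|^2,\qquad G(r,\theta)=\sup_{\theta'\ne\theta}\frac{|\Phi(r\theta')-\Phi(r\theta)|}{r|\theta'-\theta|},\qquad Q(\theta)=\int_0^2G(r,\theta)\,dr.$$

Fix $q\in(n-1,p)$. For almost every $r$, Morrey's inequality on caps of $S^{n-1}$ centered at $\theta$ gives
$$G(r,\theta)\le C\big(\mathcal M(|D\Phi(r\,\cdot)|^q)(\theta)\big)^{1/q},$$
where $\mathcal M$ is the Hardy–Littlewood maximal operator on the sphere. This is the only place where $p>n-1$ is used. We have $|D\Phi|\le C(|Dh|+|h|/r)$. The maximal theorem in $L^{p/q}$ and (2.2) now give
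$$\int_{S^{n-1}}Q^2\le C\|G\|^2_{L^p(dr\,d\theta)}\le C\mathcal N_p(h).\tag{2.7}$$

Let $r\theta\in B_g(0,1)$ with $r>0$. Take a curve $\gamma:[0,\lambda]\to B_{3/2}$ from $0$ to $r\theta$ of $g$-length less than $1$, parametrized by Euclidean arclength. Then $\lambda\le2$. We may assume $\gamma(s)\neq0$ for $s>0$. Set
$$\Theta=\gamma/|\gamma|,\qquad e=|\dot\gamma-\Theta|,\qquad \mathcal D=\int_0^\lambda e^2,\qquad \rho(s)=\min_{[s,\lambda]}|\gamma|.$$
Since $\dot\gamma\cdot\Theta=1-e^2/2$ and $h$ is small,
$$|\dot\gamma|_g\ge1+f-|h|e-|h|^2\ge1+\Phi-\frac{e^2}8\ge(1+\Phi)\,\dot\gamma\cdot\Theta+\frac{e^2}8.$$
We also have $|\dot\gamma|_g\ge\frac12\ge e^2/8$.

The function $\rho$ is Lipschitz and nondecreasing from $0$ to $r$. At almost every $s$, either $\dot\rho=0$, or $\rho=|\gamma|$ and $\dot\rho=\dot\gamma\cdot\Theta$. In both cases,
$$|\dot\gamma|_g\ge\big(1+\Phi(\rho\Theta)\big)\dot\rho+e^2/8.\tag{2.8}$$
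Next, $|\dot\Theta|\le e/|\gamma|$, and $|\gamma|\ge\rho(s)$ on $[s,\lambda]$. Therefore
$$\rho(s)|\Theta(s)-\theta|\le\int_s^\lambda e\le\sqrt{2\mathcal D}.$$
It follows that $\Phi(\rho\Theta)\ge\Phi(\rho\theta)-\sqrt{2\mathcal D}\,G(\rho,\theta)$. For $\theta$ with $Q(\theta)<\infty$, integrating (2.8) gives
$$1>r+\int_0^r\Phi(s\theta)\,ds-\sqrt{2\mathcal D}\,Q(\theta)+\frac{\mathcal D}8\ge\ell(r,\theta)-Cm(\theta)^2-4Q(\theta)^2.$$
Since $\partial_r\ell\ge\frac12$, we obtain $r\le r_1(\theta)+C(m^2+Q^2)(\theta)$. Integrating over $\theta$ and using (2.2), (2.3) and (2.7) proves (b). ∎

**Rescaled form.** Center a chart at $x$, and let $A$ be a positive definite matrix. Put
$$L=tA^{-1/2},\qquad t^{-2}L^*g=g_E+h_{t,A},\qquad k_{t,A}=t^{-n}k\circ L^{-1}.$$
The unit ball of the rescaled metric has volume $\omega_n-c_nt^2S(x,t)$. Its scalar curvature paired with $k$ equals $t^2\langle R_g,k_{t,A}\rangle$. Also,
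$$\int k_{t,A}\,d\mu_g=1+O(\|h_{t,A}\|_{L^\infty(B_1)}).$$
If $t$ is small, $A$ is close to $g(x)$, and $\mathcal E(h_{t,A})<\infty$, part (a) gives
$$S(x,t)\le\langle R_g,k_{t,A}\rangle+Ct^{-2}\mathcal E(h_{t,A}).\tag{2.9}$$
If $A=g(x)$, $p$ is as in (b), and $\mathcal N_p(h_{t,A})<\infty$, part (b) gives
$$|S(x,t)-\langle R_g,k_{t,A}\rangle|\le Ct^{-2}\mathcal N_p(h_{t,A}).\tag{2.10}$$

## 3. Proof of Theorem B

Under a smooth change of coordinates, $Dg$ transforms by an affine law with continuous coefficients. So the notion of an $L^p$-Lebesgue point does not depend on the chart. At such a point $x$, the usual linear and quadratic changes of coordinates arrange that
$$x=0,\qquad g(0)=g_E,\qquad \eta(r):=\sup_{s\le r}\big(\operatorname{avg}_{B_s}|Dg|^p\big)^{1/p}\longrightarrow0.$$
Write $h_t,k_t$ for the choice $A=g_E$. Summing over dyadic annuli gives $\mathcal N_p(h_t)\le Ct^2\eta(2t)^2$. By (2.10),
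$$|S(x,t)-\langle R_g,k_t\rangle|\le C\eta(2t)^2.\tag{3.1}$$

**Part 1.** If $R_g\ge K$, then (3.1) gives
$$S(x,t)\ge K-C|K|\sup_{B_t}|g-g_E|-C\eta(2t)^2.$$
This proves part 1. For $C^1$ metrics it also recovers the remainder estimate of [WW].

**Part 2.** Let $R^{ac}$ be the density in the statement. At almost every $x$,
$$|R_g-R^{ac}(x)\mu_g|(B_r(x))=o(r^n),$$
and this property does not depend on the chart. Since $k$ is radially decreasing, the layer cake formula gives $\langle R_g,k_t\rangle\to R^{ac}(x)$. Now apply (3.1).

If $g$ is only in $C^0\cap W^{1,2}_{\rm loc}$ and $R_g$ is a measure, the same argument with (2.9) and (2.2) gives
$$\limsup_{t\downarrow0}S(x,t)\le R^{ac}(x)\quad\text{for almost every }x.\tag{3.2}$$

**Part 3.** Work on a compact subset of a fixed chart. Let $h^x_t,k^x_t$ be the objects centered at $x$ with $A=g(x)$. For a sufficiently large constant $C_0$, put $\kappa(z)=|z|^{1-n}\mathbf 1_{B_{C_0}}(z)$ and $\kappa_t=t^{-n}\kappa(\cdot/t)$. Then $\kappa\in L^1$ and
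$$t^{-2}\mathcal N_p(h_t^x)\le C\big(\kappa_t*|Dg|^p\big)(x)^{2/p}.\tag{3.3}$$

Suppose $R_g\ge K$. By (2.10) and (3.3),
$$(K-S(\cdot,t))_+\le C+C\kappa_t*|Dg|^p.\tag{3.4}$$
The right side converges in $L^1_{\rm loc}$, and the left side tends to zero almost everywhere by part 1. Hence the left side tends to zero in $L^1_{\rm loc}$.

Conversely, suppose $(K-S(\cdot,t))_+\to0$ in $L^1_{\rm loc}$. For a test function $\phi\ge0$, put
$$\phi_t(y)=\int\phi(x)k^x_t(y)\,d\mu_g(x)=\int(\phi J)(y-tz)\,k\big(g(y-tz)^{1/2}z\big)\,dz.$$
The second formula shows that $\phi_t\to\phi$ pointwise and boundedly, and that $|D\phi_t|\le C\kappa_t*(1+|Dg|)$. Thus $\phi_t\rightharpoonup\phi$ in $W^{1,2}$, and $\langle R_g,\phi_t\rangle\to\langle R_g,\phi\rangle$.

By Fubini's theorem, (2.9), (2.2), and (3.3) with exponent $2$,
$$\langle R_g,\phi_t\rangle\ge\int\phi\,\big(S(\cdot,t)-C\kappa_t*|Dg|^2\big)\,d\mu_g.$$
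In the limit, $R_g\ge(K-C|Dg|^2)\mu_g$. So $R_g$ is a signed Radon measure with nonnegative singular part. Along a sequence $t_j\to0$ we have $(K-S(\cdot,t_j))_+\to0$ almost everywhere. Then (3.2) gives $R^{ac}\ge K$, and hence $R_g\ge K$. ∎

## 4. Proof of Theorem A

We use the following standard facts; see [AH], [EG] and [La].

- A $W^{1,2}$ function $u$ has a Lebesgue value $u^*$ outside a set of capacity zero.
- If $E$ is compact and has capacity zero, there are test functions $0\le\phi_j\le1$, supported in any given neighborhood of $E$ and equal to $1$ on $E$, with $\phi_j\to0$ in $W^{1,2}$.
- The Newtonian potential (logarithmic if $n=2$) of a finite, compactly supported measure $\mu\ge0$ is finite outside a set of capacity zero. Equivalently, $\int_0^1s^{1-n}\mu(B_s(x))\,ds<\infty$ outside such a set.
- If $\sigma$ and $\mu$ are mutually singular Radon measures, then $\sigma(B_r(x))=o(\mu(B_r(x)))$ for $\mu$-almost every $x$ (Besicovitch).

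The conclusion is local. We work in a coordinate ball $\Omega$, relatively compact in a chart on which $\frac12g_E<g<2g_E$. Put $T=R_g-K\mu_g$, and suppose for contradiction that $T(\phi_0)<0$ for some nonnegative $\phi_0\in C_c^\infty(\Omega)$.

Formula (1.1) extends $T$ to $X=W^{1,2}_0(\Omega)\cap L^\infty$. This extension is continuous along uniformly bounded sequences that converge weakly in $W^{1,2}$. We write $\Delta_g\zeta$ for the distribution $\phi\mapsto-\int\langle d\zeta,d\phi\rangle_g\,d\mu_g$.

### Step 1. An obstacle problem

*Claim. There are $b>0$, a function $\zeta\in X$ with $0\le\zeta\le b$, and mutually singular Radon measures $\mu_0,\mu_1\ge0$ on $\Omega$ that vanish on sets of capacity zero, such that*
$$\Delta_g\zeta=T+\mu_1-\mu_0,\qquad \mu_1\ne0,\qquad \zeta^*=b\quad\mu_1\text{-a.e.}\tag{4.1}$$

For any $b>0$, the direct method gives a minimizer $\zeta=\zeta_b$ of
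$$I(u)=T(u)+\tfrac12\int|du|_g^2\,d\mu_g$$
over $\{u\in X:0\le u\le b\}$. The functional $\Lambda=T-\Delta_g\zeta$ on $X$ satisfies $\Lambda(u-\zeta)\ge0$ for all such $u$. For test functions $\phi$, define
$$\mu_0(\phi)=\Lambda\big((1-\zeta/b)\phi\big),\qquad \mu_1(\phi)=-\Lambda(\zeta\phi/b).$$
If $0\le\phi\le1$, both $\zeta+(b-\zeta)\phi$ and $\zeta-\zeta\phi$ are admissible. Hence $\mu_0$ and $\mu_1$ are nonnegative Radon measures, and $\Lambda=\mu_0-\mu_1$ as distributions.

Testing with the cutoffs $\phi_j$ above shows that neither measure charges a compact set of capacity zero. By inner regularity, both vanish on all sets of capacity zero. By mollification and dominated convergence, the defining formulas then extend to compactly supported $\phi\in X$, with $\mu_i(\phi)=\int\phi^*d\mu_i$.

For a test function $\phi\ge0$, this gives
$$\int\phi\,\zeta^*d\mu_0=\Lambda\big((1-\zeta/b)\zeta\phi\big)=-\int\phi\,(b-\zeta^*)\,d\mu_1.$$
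The left side is nonnegative and the right side is nonpositive, so both vanish. Thus $\mu_0$ is concentrated on $\{\zeta^*=0\}$ and $\mu_1$ on $\{\zeta^*=b\}$.

It remains to choose $b$ so that $\mu_1\ne0$. Suppose $\mu_1=0$ for some $b$. By density, $\Lambda(u)\ge0$ for all $u$ in $X_+=\{u\in X:u\ge0\}$. Also $\Lambda(\zeta\phi)=0$ for every test function $\phi$. By Hardy's inequality at $\partial\Omega$, standard cutoffs $\phi_j\uparrow1$ satisfy $\zeta\phi_j\to\zeta$ in $W^{1,2}$, so $\Lambda(\zeta)=0$. Since
$$I(u)-I(\zeta)=\Lambda(u-\zeta)+\tfrac12\int|d(u-\zeta)|_g^2\,d\mu_g,$$
the function $\zeta_b$ is the unique minimizer of $I$ on all of $X_+$.

If this happened for every $b>0$, that minimizer would be zero. But $I(s\phi_0)<0$ for small $s>0$. This proves the claim.

### Step 2. Choice of a point

*Claim. There are a point $x$ and coordinates centered at $x$, with $\frac12g_E<g<2g_E$ near $x$, in which the following hold as $r\to0$. Here $\sigma=\mu_0+(|Dg|^2+|D\zeta|^2)\,dy$.*

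- **(a)** $\operatorname{avg}_{B_r}|\zeta-b|\to0$.
- **(b)** $P(r):=\int_0^rs^{1-n}\mu_1(B_s)\,ds<\infty$, and $\mu_1(B_r)\ge cr^n$ for some $c>0$.
- **(c)** $\sigma(B_r)=o(\mu_1(B_r))$.
- **(d)** $r^n(K-S(x,r))_+=o(\mu_1(B_{r/2}))$.

The measure $\mu_1$ vanishes on sets of capacity zero. So at $\mu_1$-almost every point we have (a), the finiteness in (b), and $\underline S>-\infty$.

Suppose first that $\mu_1$ has a nonzero singular part $\mu_1^s$. Then $\sigma+dy$ and $\mu_1^s$ are mutually singular. At $\mu_1^s$-almost every point,
$$\sigma(B_r)+r^n=o(\mu_1(B_r)).$$
This gives (b) and (c). It also gives (d), because $(K-S(x,r))_+$ is bounded for small $r$.

Suppose next that $\mu_1$ is absolutely continuous. Then $\mu_1$-almost every $x$ has these additional properties:

- $\mu_1$ has finite positive density at $x$, and $\mu_0(B_r(x))=o(r^n)$;
- $\underline S(x)\ge K$;
- $x$ is an $L^2$-Lebesgue point of $Dg$ and of $D\zeta$, and $D\zeta(x)=0$.

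The last equality holds because $D\zeta=0$ almost everywhere on $\{\zeta=b\}$. A quadratic change of coordinates tangent to the identity preserves all these properties and makes the Lebesgue value of $Dg$ zero. In the new coordinates $\sigma(B_r)=o(r^n)$, and (a)–(d) follow.

### Step 3. A mean value inequality

We freeze the metric at its average on each scale. Set
$$A_s=\operatorname{avg}_{B_s}g,\qquad L_s=sA_s^{-1/2},\qquad \zeta_s=\zeta\circ L_s,\qquad h_s=h_{s,A_s},\qquad k_s=k_{s,A_s},$$
and
$$e(s)=s^{-n}\int_{B_{4s}}W(y/s)\,d\sigma(y).$$

First we show that
$$\int_0^ts\,e(s)\,ds\le C\int_0^{8t}s^{1-n}\sigma(B_s)\,ds=o(P(8t)).\tag{4.2}$$
For $n=2$ the inequality is immediate. For $n\ge3$, Fubini's theorem bounds the left side by $C\int_{B_{4t}}|y|^{2-n}d\sigma$, and a second application bounds this by the middle term. The last equality is (c). Since $W\le C|y|^{2-n}$ on $B_4$, (b) and (c) also show that $e(s)$ and $\int k_s\,d\mu_1$ are finite for small $s$.

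The matrix $A_s$ is locally absolutely continuous in $s>0$, with $|A_s'|\le\operatorname{avg}_{B_s}|Dg|$. The tensor $h_s$ tends uniformly to zero on $B_2$, and has mean zero on the ellipsoid $A_s^{1/2}B_1$. By Poincaré's inequality and (2.1),
$$\mathcal E(h_s)+\int_{B_2}|D\zeta_s|^2W+s^2|A_s'|^2\le Cs^2e(s),\qquad \int k_s\,d\mu_0\le Ce(s).\tag{4.3}$$

Define
$$Z(s)=\int(\zeta_s-b)\,\nu\,dy.$$
Then $Z\le0$. Since $\zeta$ is bounded and $\nu\in L^1$, (a) gives $Z(s)\to0$ as $s\to0$.

We have $sL_s'=L_s(\mathrm{Id}+E_s)$ with $|E_s|\le Cs|A_s'|$. For almost every $y$, the function $s\mapsto\zeta(L_sy)$ is locally absolutely continuous and obeys the chain rule. By (2.5) and (4.3), its derivative is integrable against $\nu\,dy\,ds$ on compact intervals of $s>0$. So $Z$ is locally absolutely continuous. Using $\nu y=-Dk$, we get
$$sZ'(s)=\int D\zeta_s\cdot(\mathrm{Id}+E_s)y\;\nu\,dy=-\int D\zeta_s\cdot Dk+O(s^2e(s)).$$
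On the other hand, scaling gives
$$s^2\langle\Delta_g\zeta,k_s\rangle=-\int\langle d\zeta_s,dk\rangle_{g_E+h_s}\,d\mu_{g_E+h_s}=-\int D\zeta_s\cdot Dk+O(s^2e(s)).$$
Both error bounds follow from (2.5) and (4.3).

Combine these two identities with (4.1), and then apply (2.9) and (4.3). For almost every small $s$,
$$\begin{aligned}\frac{Z'(s)}s&\ge\langle R_g,k_s\rangle-K\int k_s\,d\mu_g+\int k_s\,d\mu_1-Ce(s)\\&\ge S(x,s)-K-o(1)+\int k_s\,d\mu_1-Ce(s).\end{aligned}$$
On $B_{s/2}$ we have $k_s\ge cs^{-n}$. By (b) and (d), the $\mu_1$ term absorbs the negative part of $S(x,s)-K-o(1)$. Hence
$$Z'(s)\ge c\,s^{1-n}\mu_1(B_{s/2})-Cs\,e(s).$$
Integrating from $0$ to $t$ and using (4.2), we obtain
$$0\ge Z(t)\ge cP(t/2)-o(P(8t)).$$

Therefore $P(t/16)\le16^{-3}P(t)$ for all small $t$. Iteration gives $P(t)=O(t^3)$. But (b) gives $P(t)\ge ct^2$. This contradiction proves Theorem A. ∎

*Proof of Corollary C.* Both "if" statements follow from Theorem A. The "only if" statements follow from Theorem B(1) and, in the Lipschitz case, from (3.4), whose right side is then locally bounded at every point. ∎

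**Remark 4.1.** No compact set $E\subset\mathbb R^n$ of positive capacity can be exempted from the test. Such a set carries a nonzero measure $\mu\ge0$ whose potential $v$, with $-\Delta v=\mu$, is continuous and in $W^{1,2}_{\rm loc}$ [La]. Take $g=(C-v)^{4/(n-2)}g_E$ with $C>\sup v$ if $n\ge3$, and $g=e^{-2v}g_E$ if $n=2$. This metric is smooth and scalar flat off $E$. However, $R_g$ is $\mu$ multiplied by a negative continuous function.

## 5. Failure everywhere at $p=n-1$

The following lemma shortens a segment at arbitrarily small cost in $W^{1,n-1}$, while keeping a strict scalar curvature bound.

**Lemma 5.1.** *Let $n\ge3$, let $U\subset\mathbb R^{n-1}$ be a ball centered at $0$, and let $I'\Subset I$ be bounded open intervals. Let $g=dz^2+\gamma_z$ be smooth on $\overline U\times\overline I$ with $R_g>K$. Fix $\delta\in(0,1]$. For small $\epsilon>0$ there are smooth metrics $g_\epsilon$, equal to $g$ outside a compact subset of $U\times I$, such that:*

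1. *$R_{g_\epsilon}>K$ and $e^{-3\delta}g\le g_\epsilon\le e^{3\delta}g$;*
2. *$|\partial_z|_{g_\epsilon}=e^{-\delta}$ on $\{0\}\times I'$;*
3. *as $\epsilon\to0$, $g_\epsilon\to g$ in $W^{1,n-1}$ and locally uniformly off $\{0\}\times\overline I$.*

*Proof.* For a small parameter $a>0$, put
$$\varrho^2=\gamma_z(0)(y,y)+a^2,\qquad \tau=-\log\varrho,$$
$$\Phi=-\frac1{\log\tau},\qquad \ell=\log\log\tau,\qquad \Psi=\frac1{\varrho\,\tau\log\tau}.$$
We work where $|y|,a\le r_0$, with $r_0$ small and fixed. All constants are independent of $a$ and $\epsilon$.

We have $|D_y^j\tau|\le C\varrho^{-j}$ and $|\partial_z^j\tau|\le C$ for $j=1,2$. Thus
$$|D_y\ell|+|D_y\Phi|\le C\Psi,\qquad \Psi\ge\ell,$$
and $\Phi$ and the first two $z$-derivatives of $\Phi$ and $\ell$ are bounded. The functions $\Psi$ are uniformly bounded in $L^{n-1}$, because $\int^\infty(\tau\log\tau)^{1-n}d\tau<\infty$.

Let $\Delta_0$ be the Laplacian in $y$ of the constant metric $\gamma_z(0)$. Since $n-1\ge2$,
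$$|\nabla\tau|_0^2=\frac{\varrho^2-a^2}{\varrho^4},\qquad -\Delta_0\tau\ge\frac{2a^2}{\varrho^4}.$$
Both $\Phi_\tau$ and $-\Phi_{\tau\tau}$ are at least $(\tau\log\tau)^{-2}$. Hence $-\Delta_0\Phi\ge\Psi^2$. Moreover, $|(\Delta_{\gamma_z}-\Delta_0)\Phi|\le C/\varrho$. For small $r_0$ it follows that
$$-\Delta_{\gamma_z}\Phi\ge\tfrac12\Psi^2.\tag{5.1}$$

Choose smooth functions with values in $[0,1]$ as follows:

- $\xi(y)$ is compactly supported in $\{|y|<r_0\}$ and equals $1$ near $0$;
- $\chi(z)$ is compactly supported in $I$ and equals $1$ on $I'$;
- $\beta$ vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$.

Choose $a$ so that $\epsilon\ell=2$ at $y=0$. Define
$$u=-\delta\chi^3\beta(\epsilon\ell),\qquad w=\epsilon\chi\xi\Phi,\qquad v=w-\frac u{n-2},\qquad g_\epsilon=e^{2u}dz^2+e^{2v}\gamma_z.$$
The set $N_\epsilon=\{\epsilon\ell\ge1\}$ contains the support of $u$ and shrinks to the axis. For small $\epsilon$, we have $\xi=1$ and $\epsilon\Psi\ge1$ on $N_\epsilon$. Consequently
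$$\mathcal R:=|D_yu|^2+|D_yw|^2+\sum_{j=0}^2\big(|\partial_z^ju|+|\partial_z^jw|\big)\le C\epsilon+C\epsilon^2\chi\xi\Psi^2.\tag{5.2}$$
The sum over $j$ is also uniformly bounded.

Let $\tilde\gamma=e^{2v}\gamma_z$, and let $A$ and $H$ be the shape operator and mean curvature of the slices $\{z=\text{const}\}$. Then
$$R_{g_\epsilon}=R_{\tilde\gamma}-2e^{-u}\Delta_{\tilde\gamma}e^u-2e^{-u}\partial_zH-H^2-|A|^2.$$
Here $A=e^{-u}(A_g+v_z\,\mathrm{Id})$, where $A_g$ is the shape operator for $g$. So the last three terms differ from those of $g$ by $O(\mathcal R)$. The first two terms equal
$$e^{-2v}\big(R_{\gamma_z}-2(n-2)\Delta_{\gamma_z}v-2\Delta_{\gamma_z}u\big)+O(\mathcal R).$$
The terms containing $\Delta_{\gamma_z}u$ cancel by the definition of $v$. By (5.1) and (5.2),
$$R_{g_\epsilon}=R_g-2(n-2)e^{-2v}\Delta_{\gamma_z}w+O(\mathcal R)\ge R_g-C\epsilon+(c\epsilon-C\epsilon^2)\chi\xi\Psi^2.$$
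This exceeds $K$ for small $\epsilon$.

Finally,
$$|g_\epsilon-g|\le C(\epsilon+\mathbf 1_{N_\epsilon}),\qquad |D(g_\epsilon-g)|\le C\epsilon(1+\Psi).$$
This gives property 3. The remaining assertions follow from the definition of $g_\epsilon$. ∎

**Lemma 5.2.** *Let $(M,g)$ be closed and smooth, with $n\ge3$ and $R_g>K$. For each $\delta\in(0,1]$ there is $\lambda>1$ with the following property. For every sufficiently small $t$, there are smooth metrics $g'$, arbitrarily close to $g$ in $W^{1,n-1}$, such that $R_{g'}>K$, $e^{-3\delta}g\le g'\le e^{3\delta}g$, and*
$$\mu_{g'}(B_{g'}(x,t))\ge\lambda\,\omega_nt^n\qquad\text{for all }x\in M.$$

*Proof.* Take finitely many Gaussian coordinate boxes $U_i\times I_i$, in which $g=dz^2+\gamma_z$, with charts extending past the closures. Arrange that compact subsets $C_i\subset U_i\times I_i'$, with $I_i'\Subset I_i$, cover $M$.

Given $t$, choose finite $t^2$-dense sets $Y_i\subset U_i$ so that all the segments $\{y\}\times\overline{I_i}$, $y\in Y_i$, are pairwise disjoint in $M$. This can be done inductively, because the segments already chosen project to a null subset of $U_i\subset\mathbb R^{n-1}$. Apply Lemma 5.1 in disjoint tubes around these segments, and call the resulting metric $g_\epsilon$.

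Keep $t$ fixed and let $\epsilon\to0$. Then $\mu_{g_\epsilon}\to\mu_g$ in total variation, and
$$d_{g_\epsilon}\le d_g+o(1)\quad\text{uniformly on }M\times M.\tag{5.3}$$
Indeed, the segments have codimension at least two. Points off the segments can therefore be joined by almost minimizing curves that avoid them. This proves (5.3) for a dense set of pairs, and the bound $g_\epsilon\le e^{3\delta}g$ makes it uniform.

For $x\in C_i$, let
$$\mathcal K_x=\{v+s\partial_z:\ v\in\mathbb R^n,\ s\in\mathbb R,\ |v|_{g(x)}+e^{-\delta}|s|<1\}.$$
This is the interior of the convex hull of the $g(x)$-unit ball and the two points $\pm e^\delta\partial_z$. Its $g(x)$-volume is $\lambda_\delta\omega_n$, where $\lambda_\delta>1$ depends only on $\delta$ and $n$.

Suppose $|v|_{g(x)}+e^{-\delta}|s|<t$. Travel from $x$ to the nearest segment of the $i$-th family, then along it by coordinate displacement $s$, and then to $x+v+s\partial_z$. For small $\epsilon$, (5.3) gives
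$$d_{g_\epsilon}(x,x+v+s\partial_z)\le|v|_{g(x)}+e^{-\delta}|s|+Ct^2.$$
So $B_{g_\epsilon}(x,t)$ contains $x+(t-Ct^2)\mathcal K_x$. This set has $g$-volume $(1+O(t))\lambda_\delta\omega_nt^n$, uniformly in $x$. Take $\lambda=(1+\lambda_\delta)/2$, then $t$ small, and then $\epsilon$ small. ∎

*Proof of Theorem D(1).* The pairing (1.1) is continuous under convergence of metrics in $C^0\cap W^{1,2}$. Since $n-1\ge2$, every $g\in\mathcal X$ has $R_g\ge K$.

The space $\mathcal X$ is closed in an open subset of a Banach space, so it is a Baire space. Let $\mathcal U_j$ be the set of $g\in\mathcal X$ for which some $t\in(0,1/j)$ satisfies
$$\inf_{x\in M}\mu_g(B_g(x,t))>\omega_nt^n(1+t^{1/j}).$$
If $\theta>1$ and $\theta^{-2}g\le g'\le\theta^2g$, then $\mu_{g'}(B_{g'}(x,\theta t))\ge\theta^{-n}\mu_g(B_g(x,t))$. Hence $\mathcal U_j$ is open. It is dense by Lemma 5.2: choose $\delta$ small, and then $t$ so small that $1+t^{1/j}<\lambda$. Every metric in $\bigcap_j\mathcal U_j$ has the asserted property. ∎

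## 6. A Lipschitz example

We prove Theorem D(2), starting with $n=3$. Let $\sigma$ be the round metric on $S^2$. Choose $\phi$ with $\Delta\phi=-6\phi$ and $\operatorname{avg}\phi^2=6/5$. Let
$$\Xi=\tfrac16(\nabla^2\phi+3\phi\sigma).$$
This tensor is trace-free. From $\operatorname{div}\nabla^2\phi=d\Delta\phi+d\phi$ and integration by parts, we get
$$\operatorname{div}\operatorname{div}\Xi=2\phi,\qquad \operatorname{avg}|\Xi|^2=\tfrac13\operatorname{avg}\phi^2=\tfrac25.$$

For a function $\psi\in C^\infty(S^2)$ to be chosen, define for small $r$
$$g=dr^2+r^2\sigma_r,\qquad \sigma_r=(1+2r\phi+2r^2\psi)\sigma+2r\,\Xi.$$
In Cartesian coordinates, $g-g_E$ is a sum of tensors that are smooth off $0$ and homogeneous of degrees one and two. So $g$ is Lipschitz. Also $d_g(0,y)=|y|$.

Let $H$ and $\mathring A$ be the mean curvature and the trace-free second fundamental form of the spheres $\{r=\text{const}\}$. For $r>0$,
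$$R_g=r^{-2}R_{\sigma_r}-\tfrac32H^2-|\mathring A|^2-2\partial_rH.\tag{6.1}$$
The linearization of scalar curvature at $\sigma$ is $h\mapsto\operatorname{div}\operatorname{div}h-\Delta\operatorname{tr}h-\operatorname{tr}h$. Therefore
$$\begin{aligned}R_{\sigma_r}&=2+12r\phi+r^2(-2\Delta\psi-4\psi+Q_1)+O(r^3),\\ H&=2/r+2\phi+r(4\psi+Q_2)+O(r^2),\\ |\mathring A|^2&=|\Xi|^2+O(r).\end{aligned}$$
Here the $Q_i$ are smooth functions on $S^2$ that do not depend on $\psi$. The expansions may be differentiated in $r$.

In (6.1), the terms of order $r^{-2}$ and $r^{-1}$ cancel. This leaves
$$R_g=-2\Delta\psi-36\psi+Q_3+O(r).$$
Since $18$ is not an eigenvalue of $-\Delta$ on $S^2$, we can choose $\psi$ so that $R_g=1+O(r)$. The field $V$ in (1.1) is bounded, so integration by parts produces no contribution at the origin. The distributional scalar curvature is therefore this continuous function.

Write the area of the sphere of radius $r$ as $\mathcal A(r)=4\pi r^2(1+\alpha r^2+O(r^3))$. There is no linear term in the parentheses because $\phi$ has mean zero. Let $\bar H=\mathcal A'/\mathcal A$ be the average of $H$. From $\mathcal A''=\int(\partial_rH+H^2)$, (6.1) and Gauss–Bonnet, we get
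$$\mathcal A''-\frac{(\mathcal A')^2}{4\mathcal A}-4\pi=\int\Big(\tfrac14(H-\bar H)^2-\tfrac12|\mathring A|^2-\tfrac12R_g\Big).$$
Since $H-\bar H=2\phi+O(r)$, comparing the coefficients of $4\pi r^2$ gives
$$9\alpha=\tfrac65-\tfrac15-\tfrac12=\tfrac12.$$
Hence
$$\mu_g(B_g(0,t))=\omega_3t^3\big(1+t^2/30+O(t^3)\big),$$
which means that $S(0,t)\to-1$.

For $n>3$, take the product with $\mathbb R^{n-3}$. The scalar curvature is unchanged. The ball of radius $t$ about the origin has volume
$$\int_{|z|<t}\mu_g\Big(B_g\big(0,\sqrt{t^2-|z|^2}\big)\Big)\,dz=\omega_nt^n\Big(1+\frac{t^2}{6(n+2)}+O(t^3)\Big).$$
Again $S(0,t)\to-1$. ∎
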